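\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{assu}[defi]{Assumption}
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tt}{\vartheta}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\N}[1]{\|#1\|}

\title{A short proof of existence and uniqueness for a Stokes-transport system in evolving vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

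\begin{document}
\maketitle

\begin{abstract}
Hacker and Neuss-Radu proved that a model of thermoregulation in human skin has a unique global weak solution. The model couples Stokes flow and heat transport in a vessel whose radius responds to the temperature. We give a simpler proof, under the same assumptions and in the same solution class. After a change of unknowns, each subproblem is covered by a textbook linear theorem. The coupled system then reduces to a Volterra-type equation for one real function of time, and Picard iteration yields existence and uniqueness together.
\end{abstract}

\noindent\textbf{Keywords.} Stokes equations, heat transport, evolving domain, Picard iteration\par\medskip
\noindent\textbf{MSC2020 subject classification.} 35R35, 35K57, 76D07, 47H10

\section{Introduction}

When skin is heated, its blood vessels widen, and the altered blood flow acts back on the temperature. Hacker and Neuss-Radu \cite{HN} modeled this feedback for a single vessel embedded in tissue. An average of the tissue temperature drives an ordinary differential equation (ODE) for the concentration of nitric oxide, which sets the radius of the vessel. The blood obeys a quasi-stationary Stokes system in the moving vessel, and its velocity enters an advection-diffusion equation for the temperatures of blood and tissue. The main result of \cite{HN} is that this system has exactly one weak solution on any finite time interval.

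The proof in \cite{HN} is the only one we know of. It obtains existence from Schaefer's theorem, using the Aubin--Lions lemma and a passage to weak limits. Uniqueness needs a separate energy argument, which draws on estimates from \cite{GP}. The linear transport problem is solved by an adapted Galerkin scheme together with product rules for generalized time derivatives. The Stokes problem is treated with a uniform Korn inequality for variable coefficients \cite{MR} and a perturbation lemma from \cite{GPPW}.

We replace these steps by three observations.
\begin{enumerate}
\item Let $w$ be the velocity relative to the moving domain, $\Tt$ the temperature, $F$ the deformation gradient, $J=\det F$ and $A=JF^{-1}$. For the unknowns $Aw$ and $J\Tt$, the divergence and the time derivative carry no coefficients. The theorems of Brezzi and Lions therefore apply as they stand, both to a solution and to the difference of two solutions. We never differentiate $J$ in time.
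\item A velocity field that vanishes on the vessel wall can be extended by zero to the surrounding box, which does not move. Korn's classical inequality on this box gives one coercivity constant for all shapes of the vessel.
\item The temperature affects the geometry only through a real function $y(t)$, which is an integral over the past. Lipschitz dependence on $y$, with a constant of any size, is thus enough for Picard iteration to converge on the whole time interval.
\end{enumerate}

Each device has precedents; our contribution is to combine them for this model. From \cite{HN} we keep the order in which the subproblems are solved and the observation that the bounded production rate gives uniform bounds on the geometry. Eden and H\"ofer \cite{EH} apply Banach's fixed point theorem to a related Stokes-transport system around evolving spheres; see also the fixed point argument for a model without flow in \cite{WP}. The substitution $w\mapsto Aw$ is the Piola transform. It is classical for moving domains \cite{IW} and is used in \cite{HN} for the inf-sup condition. The product $J\Tt$ is the quantity whose time derivative is estimated in \cite{GNP,GP}. Returning to the physical domain to apply Korn's inequality is common in fluid-structure interaction \cite{MC}, and extension by zero to a fixed larger domain is a standard tool.

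Section~\ref{sec:model} recalls the weak formulation and the assumptions. Section~\ref{sec:result} states the theorem, lists the classical results we rely on, and gives the proof. No lemma of \cite{HN} is used.

\paragraph{Notation}
We write $x=(x_1,\bar x)\in\R\times\R^2$, $f^+=\max\{f,0\}$ and $f^-=\min\{f,0\}$. For a vector field $v$ with Jacobian $Dv$ and an invertible matrix $F$, we set
\[
\nabla v=(Dv)^T,\qquad e_F(v)=\tfrac12\big(F^{-T}\nabla v+(F^{-T}\nabla v)^T\big),\qquad e(v)=e_I(v).
\]
The subscript in $H^1_\Gamma$ indicates zero trace on $\Gamma$. Subspaces of $H^1$ carry the full $H^1$ norm, and linear and bilinear forms carry the operator norm. The space $C^2_1([0,T]\times[0,L])$ consists of the functions $c$ for which $c$, $\pa_tc$, $\pa_{x_1}c$, $\pa_{x_1}\pa_tc$ and $\pa_{x_1}^2c$ are continuous. For $y\in C([0,T])$, we put
\[
\N{y}_t=\max_{0\le\tau\le t}|y(\tau)|.
\]

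\section{Mathematical model}\label{sec:model}

We state the problem in the reference domain and refer to \cite[Section 2]{HN} for its derivation.

\subsection{The domain and its deformation}

The box $\Omega=(0,L)\times(-\frac12,\frac12)^2$ is divided into the vessel $\Omega_f=\{x\in\Omega:|\bar x|<R_0\}$ and the tissue $\Omega_s=\Omega\setminus\ov{\Omega_f}$. The vessel wall, the vessel ends and the Dirichlet boundary are
\[
\Sigma=\{x\in\ov\Omega:|\bar x|=R_0\},\quad
\Gamma_f=\{x\in\ov{\Omega_f}:x_1\in\{0,L\}\},\quad
\Gamma_D=\{x\in\ov\Omega:x_3=\tfrac12\},
\]
and $n$ is the outer unit normal of $\Omega_f$. With $\rho$ and $H$ from Assumption~\ref{assu}, define
\[
\Psi:\ov\Omega\times\R\to\R^3,\qquad
\Psi(x,\xi)=\Big(x_1,\ \rho(H(\xi),|\bar x|)\frac{\bar x}{|\bar x|}\Big),
\]
where $\Psi(x,\xi)=x$ if $\bar x=0$. A concentration $c(t,x_1)$ determines the deformation $S(t,x)=\Psi(x,c(t,x_1))$, its velocity $v_b=\pa_tS$, and the coefficients
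\begin{equation}\label{eq:coeff}
F=DS,\qquad J=\det F,\qquad A=JF^{-1},\qquad K_i^F=JF^{-1}K_iF^{-T}\quad(i=f,s).
\end{equation}

\subsection{Weak formulation and assumptions}

We use the Hilbert spaces
\begin{align*}
X&=H^1_\Sigma(\Omega_f)^3,& \cV&=H^1(\Omega_f)\times H^1_{\Gamma_D}(\Omega_s),\\
Q&=L^2(\Omega_f),& \cH&=L^2(\Omega_f)\times L^2(\Omega_s).
\end{align*}
For $\Tt=(\Tt_f,\Tt_s)$ and $\f=(\f_f,\f_s)$ in $\cV$ and $h\in L^2(\Gamma_f)$, let
\begin{equation}\label{eq:forms}
\begin{aligned}
b(\Tt,\f)&=\sum_{i=f,s}\int_{\Omega_i}K_i^F\nabla\Tt_i\cdot\nabla\f_i\,dx-\int_{\Omega_f}\Tt_f\,Aw\cdot\nabla\f_f\,dx\\
&\quad+\int_{\Gamma_f}J(w\cdot n)^+\Tt_f\f_f\,d\sigma
+\alpha\int_\Sigma J|F^{-T}n|(\Tt_f-\Tt_s)(\f_f-\f_s)\,d\sigma,\\
d(h,\f)&=-\int_{\Gamma_f}J(w\cdot n)^-h\,\f_f\,d\sigma.
\end{aligned}
\end{equation}
The averaged tissue temperature is
\begin{equation}\label{eq:T}
\cT(\Tt_s)(t)=\frac1{|\Omega_s|}\int_{-\gamma}^TK_\gamma(t-\tau)\int_{\Omega_s}\Tt_s(\tau,x)\,dx\,d\tau,
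\qquad\Tt_s(\tau):=\Tt_s^0\ \text{ for }\tau\le0.
\end{equation}

\begin{defi}\label{defi}
A \textbf{weak solution} is a tuple $(c,w,q,\Tt)$ with
\begin{gather*}
c\in C^2_1([0,T]\times[0,L]),\qquad (w,q)\in C([0,T];X\times Q),\\
\Tt\in L^2(0,T;\cV),\qquad\pa_t(J\Tt)\in L^2(0,T;\cV')
\end{gather*}
that solves the following three problems. On $[0,T]\times[0,L]$, and with $y=\cT(\Tt_s)$,
\begin{equation}\label{eq:ode}
\pa_tc(t,x_1)=-k\,c(t,x_1)+G(x_1,y(t)),\qquad c(0,\cdot)=c^0.
\end{equation}
For all $t\in[0,T]$ and $\phi\in X$,
\begin{equation}\label{eq:stokes}
\begin{gathered}
\int_{\Omega_f}\big(2\mu J\,e_F(w+v_b):e_F(\phi)-q\Div(A\phi)\big)\,dx=-\int_{\Omega_f}\nabla f_b\cdot A\phi\,dx,\\
\Div(Aw)=-\Div(Av_b)\quad\text{in }Q.
\end{gathered}
\end{equation}
For almost all $t\in(0,T)$ and all $\f\in\cV$,
\begin{equation}\label{eq:heat}
\langle\pa_t(J\Tt),\f\rangle+b(\Tt,\f)=d(f_{in},\f),\qquad\Tt(0)=\Tt^0.
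\end{equation}
\end{defi}

\begin{assu}\label{assu}
The data satisfy the following conditions.
\begin{itemize}
\item[(A1)] The function $\rho:[R_1,R_2]\times[0,\infty)\to[0,\infty)$ is $C^3$ on $[R_1,R_2]\times[0,\frac12]$. Moreover, $\rho(R,R_0)=R$, $\pa_r\rho\ge c_\rho>0$, and $\rho(R,r)=r$ for $r\notin(R_1-3\delta,R_2+3\delta)$.
\item[(A2)] $G\in C^3([0,L]\times\R)$ is bounded, and so are its derivatives up to order three.
\item[(A3)] $H\in C^3(\R)$ has values in $[R_1,R_2]$ and bounded derivatives up to order three.
\item[(A4)] $c^0\in C^2([0,L])$ and $\Tt^0=(\Tt_f^0,\Tt_s^0)\in\cH$.
\item[(A5)] $f_b\in C([0,T];H^1(\Omega_f))$ and $f_{in}\in L^2(0,T;L^2(\Gamma_f))$.
\item[(A6)] $L,\delta>0$, $3\delta<R_1<R_2<\frac12-3\delta$, and $R_0\in[R_1,R_2]$.
\item[(A7)] $\gamma>0$, and $K_\gamma\in C_c(\R)$ is non-negative with $\supp K_\gamma\subset[0,\gamma)$ and integral one.
\item[(A8)] $k,\mu,\alpha,T>0$, and $K_f,K_s\in\R^{3\times3}$ are symmetric and positive definite.
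\end{itemize}
\end{assu}

\begin{rema}
These are the definition and the assumptions of \cite[Section 2.5]{HN}, with the two temperatures written as a pair. In condition (A1.2) there, $\gamma$ is printed in place of $\delta$; the example and the proofs in \cite{HN} use $\delta$, as we do. The initial condition in \eqref{eq:heat} is meaningful because $J\Tt$ lies in $L^2(0,T;\cV)\cap H^1(0,T;\cV')\subset C([0,T];\cH)$ and $J$ is continuous and positive.
\end{rema}

\section{Global existence and uniqueness}\label{sec:result}

\begin{theo}[{\cite[Theorem 3.1]{HN}}]\label{theo}
If Assumption~\ref{assu} holds, there is exactly one weak solution in the sense of Definition~\ref{defi}.
\end{theo}

We prescribe $y\in C([0,T])$, solve \eqref{eq:ode}, \eqref{eq:stokes} and \eqref{eq:heat} in turn, and finally solve $y=\cT(\Tt_s)$. In the proofs, $C$, $M$ and $\nu$ denote positive constants that depend only on the data, and in particular not on $y$ or $t$.

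We use the continuous embedding and trace maps $H^1(\Omega_i)\to L^6(\Omega_i)$ and $H^1(\Omega_i)\to L^4(\pa\Omega_i)$ for $i=f,s$, and the following four classical results.

\begin{itemize}
\item[(T1)] \emph{Korn's inequality} \cite[Section 6.3]{Ci}. There is $\kappa>0$ such that $\N{e(v)}^2_{L^2(\Omega)}\ge\kappa\N{v}^2_{H^1(\Omega)}$ for all $v\in H^1_{\Gamma_D}(\Omega)^3$.

\item[(T2)] \emph{Range of the divergence} \cite[Chapter I, \S2]{GR}. Every function in $L^2(\Omega_f)$ with mean zero is the divergence of a field in $H^1_0(\Omega_f)^3$.

\item[(T3)] \emph{Brezzi's theorem} \cite[Section 4.2]{BBF}. Let $\mathcal D:X\to Q$ be linear, bounded and onto. Let $a$ be a bilinear form on $X$ with $\N{a}\le M$ and $a(z,z)\ge\nu\N{z}_X^2$. For $\ell\in X'$ and $g\in Q$, there is a unique $(z,q)\in X\times Q$ with
\[
a(z,\zeta)-(q,\mathcal D\zeta)_Q=\ell(\zeta)\quad\text{for all }\zeta\in X,\qquad\mathcal Dz=g.
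\]
It satisfies $\N{z}_X+\N{q}_Q\le C(M,\nu,\mathcal D)\,(\N{\ell}_{X'}+\N{g}_Q)$.

\item[(T4)] \emph{Lions' theorem} \cite[Chapter XVIII, \S3]{DL}. Let $\beta(t)$ be bilinear forms on $\cV$, measurable in $t$, with $\N{\beta(t)}\le M$ and $\beta(t)(u,u)\ge\nu\N{u}_\cV^2-M\N{u}_\cH^2$. For $r\in L^2(0,T;\cV')$ and $u^0\in\cH$, there is a unique $u\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$ with
\[
\pa_tu+\beta(t)(u,\cdot)=r\quad\text{in }\cV'\text{ for almost all }t,\qquad u(0)=u^0.
\]
For all $t\in[0,T]$, it satisfies the energy estimate
\[
\N{u(t)}_\cH+\N{u}_{L^2(0,t;\cV)}\le C(M,\nu,T)\big(\N{u^0}_\cH+\N{r}_{L^2(0,t;\cV')}\big).
\]
\end{itemize}

\subsection{Solution of the ODE}

The coefficients at time $t$ depend only on $c(t)$, $\pa_tc(t)$ and $f_b(t)$. We regard this triple as a point of the Banach space $E=C^2([0,L])\times C^2([0,L])\times H^1(\Omega_f)$.

\begin{lemm}\label{lemm:ode}
For each $y\in C([0,T])$, problem \eqref{eq:ode} has a unique solution $c_y$, and it belongs to $C^1([0,T];C^2([0,L]))$. The curves
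\[
p_y(t)=\big(c_y(t),\pa_tc_y(t),f_b(t)\big)
\]
are continuous and lie in a ball $B\subset E$ that does not depend on $y$. For all $y,\tilde y$ and $t$,
\begin{equation}\label{eq:lip_p}
\N{p_y(t)-p_{\tilde y}(t)}_E\le C\N{y-\tilde y}_t.
\end{equation}
\end{lemm}

\begin{proof}
For each $x_1$, the equation is a scalar linear ODE, so
\[
c_y(t)=e^{-kt}c^0+\int_0^te^{-k(t-\tau)}G(\cdot,y(\tau))\,d\tau,\qquad
\pa_tc_y(t)=-k\,c_y(t)+G(\cdot,y(t)).
\]
By (A2), the map $\eta\mapsto G(\cdot,\eta)$ from $\R$ to $C^2([0,L])$ is bounded and Lipschitz. All claims follow from these two formulas, (A4) and (A5).
\end{proof}

\subsection{Properties of the deformation}

We now freeze time. For any $p=(c,\dot c,f_b)\in B$, whose entries are treated as independent variables, set
\[
S(x)=\Psi(x,c(x_1)),\qquad v_b(x)=\pa_\xi\Psi(x,c(x_1))\,\dot c(x_1),
\]
and define the other coefficients by \eqref{eq:coeff}. For $p=p_y(t)$, these are the coefficients belonging to $c_y$ at time $t$. A tilde marks quantities belonging to a second point $\tilde p\in B$, and all constants are uniform on $B$. Since $B$ is bounded, we have the following elementary rule.
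\begin{itemize}
\item[(L)] Lipschitz maps on $B$ are bounded. Hence inserting Lipschitz maps on $B$ into a bounded multilinear map gives a Lipschitz map on $B$.
\end{itemize}

\begin{lemm}\label{lemm:S}
For $p\in B$, the map $S$ is a diffeomorphism of $\Omega$ onto itself, and $J\ge c_\rho^2$. The entries of $v_b$, $F^{\pm1}$, $J^{\pm1}$, $A^{\pm1}$, $K_f^F$ and $K_s^F$ are Lipschitz maps from $B$ to $C^1(\ov\Omega)$.
\end{lemm}

\begin{proof}
By (A1), $\Psi(x,\xi)=x$ unless $R_1-3\delta<|\bar x|<R_2+3\delta$. Together with (A3) and (A6), this shows that $\Psi$ is $C^3$ on $\ov\Omega\times\R$. Each $\rho(R,\cdot)$ is an increasing bijection of $[0,\infty)$ that fixes every $r\ge R_2+3\delta$. Thus $S$ maps each cross-section $\{x_1=\text{const}\}$ of $\Omega$ bijectively onto itself. In cylindrical coordinates with $r=|\bar x|$, we find $J=(\pa_r\rho)\,\rho/r\ge c_\rho^2$, and the bound extends to the axis by continuity. This proves the first claim.

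Let $m\in\{1,2\}$ and $h\in C^{m+1}(\ov\Omega\times\R)$. In the identity
\[
h(\cdot,c)-h(\cdot,\tilde c)=(c-\tilde c)\int_0^1\pa_\xi h\big(\cdot,\tilde c+\tau(c-\tilde c)\big)\,d\tau,
\]
the integral is bounded in $C^m(\ov\Omega)$ by the chain rule. So $p\mapsto h(\cdot,c)$ is Lipschitz into $C^m(\ov\Omega)$. We apply this to $\Psi$ with $m=2$ and to $\pa_\xi\Psi$ with $m=1$. By (L), it follows that $F$, $J$ and $v_b$ are Lipschitz into $C^1$. Next, $J^{-1}$ is bounded in $C^1$ because $J\ge c_\rho^2$, and it is Lipschitz because $J^{-1}-\tilde J^{-1}=(\tilde J-J)J^{-1}\tilde J^{-1}$. The remaining entries are polynomials in $J^{-1}$ and the entries of $F$.
\end{proof}

In particular, multiplication by $A$ is an isomorphism of $X$, and multiplication by $J$ is an isomorphism of $\cV$ and of $\cH$. These operators and their inverses are bounded and Lipschitz on $B$.

\subsection{Solution of the Stokes system}

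\begin{prop}\label{prop:stokes}
For each $p\in B$, problem \eqref{eq:stokes} has a unique solution $(w,q)\in X\times Q$. The map $p\mapsto(w,q)$ is Lipschitz on $B$.
\end{prop}

\begin{proof}
With $z=Aw$ and $\zeta=A\phi$, problem \eqref{eq:stokes} takes the form in (T3), where $\mathcal D=\Div$ and
\begin{align*}
a_p(z,\zeta)&=2\mu\int_{\Omega_f}J\,e_F(A^{-1}z):e_F(A^{-1}\zeta)\,dx,\qquad\qquad g_p=-\Div(Av_b),\\
\ell_p(\zeta)&=-\int_{\Omega_f}\big(\nabla f_b\cdot\zeta+2\mu J\,e_F(v_b):e_F(A^{-1}\zeta)\big)\,dx.
\end{align*}
By Lemma~\ref{lemm:S} and (L), $a_p$, $\ell_p$ and $g_p$ are bounded and Lipschitz in $p$. The operator $\Div:X\to Q$ does not depend on $p$. It is onto by (T2), because $X$ also contains the field $(x_1(R_0^2-|\bar x|^2),0,0)$, whose divergence has positive mean.

To prove coercivity, let $\zeta\in X$ and $\phi=A^{-1}\zeta$. Since $\phi=0$ on $\Sigma$, its extension by zero lies in $H^1(\Omega)^3$, and so does $v=\phi\circ S^{-1}$. The field $v$ vanishes for $|\bar x|>R_2$, hence on $\Gamma_D$, and $(\nabla v)\circ S=F^{-T}\nabla\phi$. As $S(\Omega)=\Omega$, a change of variables and (T1) give
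\[
\frac{a_p(\zeta,\zeta)}{2\mu}=\N{e(v)}_{L^2(\Omega)}^2\ge\kappa\N{v}_{H^1(\Omega)}^2
=\kappa\int_{\Omega_f}J\big(|\phi|^2+|F^{-T}\nabla\phi|^2\big)\,dx.
\]
Since $J\ge c_\rho^2$, $F$ is bounded and $\N{\zeta}_X\le C\N{\phi}_X$, we obtain $a_p(\zeta,\zeta)\ge\nu\N{\zeta}_X^2$.

By (T3), there is a unique solution $(z,q)$, and $\N{z}_X+\N{q}_Q\le C$. The difference $(z-\tilde z,q-\tilde q)$ solves the problem with the form $a_p$ and the data
\[
\ell=\ell_p-\ell_{\tilde p}-(a_p-a_{\tilde p})(\tilde z,\cdot),\qquad g=g_p-g_{\tilde p}.
\]
Their norms are at most $C\N{p-\tilde p}_E$. By (T3) again, $(z,q)$ is Lipschitz in $p$, and by (L) so is $w=A^{-1}z$.
\end{proof}

\subsection{Solution of the advection-diffusion equation}

For $p\in B$, let $b_p$ and $d_p$ be the forms \eqref{eq:forms}, with $w$ from Proposition~\ref{prop:stokes}. Set
\[
\beta_p(u,\f)=b_p(J^{-1}u,\f).
\]

\begin{lemm}\label{lemm:forms}
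The forms $\beta_p$ on $\cV\times\cV$ and $d_p$ on $L^2(\Gamma_f)\times\cV$ are bounded and Lipschitz in $p\in B$. Moreover, $\beta_p(u,u)\ge\nu\N{u}_\cV^2-M\N{u}_\cH^2$ for all $u\in\cV$.
\end{lemm}

\begin{proof}
The maps $(\cdot)^\pm$ and $|\cdot|$ are $1$-Lipschitz. By Lemma~\ref{lemm:S}, Proposition~\ref{prop:stokes}, (L) and the embedding and trace theorems, the coefficients
\[
K_i^F\in L^\infty(\Omega_i),\quad Aw\in L^6(\Omega_f),\quad J(w\cdot n)^\pm\in L^4(\Gamma_f),\quad J|F^{-T}n|\in L^\infty(\Sigma)
\]
are therefore Lipschitz in $p$ in the indicated norms. The forms $b_p$ and $d_p$ depend linearly on these coefficients. The dependence is bounded by H\"older's inequality, with exponents $(3,6,2)$ in the convective term and $(4,2,4)$ on $\Gamma_f$. The first claim now follows from (L).

The function $J$ has the same trace on both sides of $\Sigma$. Hence
\begin{align*}
\beta_p(u,u)&=\sum_{i=f,s}\int_{\Omega_i}K_iF^{-T}\nabla u_i\cdot F^{-T}\nabla u_i\,dx\\
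&\quad+\sum_{i=f,s}\int_{\Omega_i}u_i\,K_i^F\nabla(J^{-1})\cdot\nabla u_i\,dx-\int_{\Omega_f}u_f\,F^{-1}w\cdot\nabla u_f\,dx\\
&\quad+\int_{\Gamma_f}(w\cdot n)^+u_f^2\,d\sigma+\alpha\int_\Sigma|F^{-T}n|(u_f-u_s)^2\,d\sigma.
\end{align*}
By (A8) and the bound on $F$, the first line is at least $2\nu(\N{u}_\cV^2-\N{u}_\cH^2)$ for some $\nu>0$. The third line is non-negative. For the second line, we use $\N{w}_{L^6}\le C$, the interpolation $\N{u_i}_{L^3}^2\le\N{u_i}_{L^2}\N{u_i}_{L^6}$ and Young's inequality. Its absolute value is at most
\[
C\sum_{i=f,s}\N{u_i}_{L^3}\N{\nabla u_i}_{L^2}\le C\N{u}_\cH^{1/2}\N{u}_\cV^{3/2}\le\nu\N{u}_\cV^2+C\N{u}_\cH^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:heat}
For each $y\in C([0,T])$, problem \eqref{eq:heat} with the coefficients belonging to $p_y(t)$ has a unique solution $\Tt_y\in L^2(0,T;\cV)$ with $\pa_t(J\Tt_y)\in L^2(0,T;\cV')$. It lies in $C([0,T];\cH)$, and for all $y,\tilde y$ and $t$,
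\begin{equation}\label{eq:lip_theta}
\N{\Tt_y(t)-\Tt_{\tilde y}(t)}_\cH\le C\N{y-\tilde y}_t.
\end{equation}
\end{prop}

\begin{proof}
Write $p=p_y$ and $\tilde p=p_{\tilde y}$. Along the curve $p$, the functions $J^{\pm1}$ belong to $C([0,T];C^1(\ov\Omega))$. Thus $\Tt$ is a solution in the stated class if and only if $u=J\Tt$ lies in $L^2(0,T;\cV)\cap H^1(0,T;\cV')$ and solves
\[
\pa_tu+\beta_{p(t)}(u,\cdot)=d_{p(t)}(f_{in}(t),\cdot),\qquad u(0)=J(0)\Tt^0.
\]
By Lemma~\ref{lemm:forms}, the forms are continuous in $t$ and the hypotheses of (T4) hold. So there is a unique solution $u$, and
\begin{equation}\label{eq:bound_u}
\N{u}_{C([0,T];\cH)}+\N{u}_{L^2(0,T;\cV)}\le C.
\end{equation}

Let $\tilde u$ be the solution for $\tilde y$. Since $J(0)$ is determined by $c^0$, the difference $u-\tilde u$ vanishes at $t=0$. It solves the equation with the forms $\beta_{p(t)}$ and the right-hand side
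\[
r=(d_p-d_{\tilde p})(f_{in},\cdot)-(\beta_p-\beta_{\tilde p})(\tilde u,\cdot).
\]
By (T4), Lemma~\ref{lemm:forms}, \eqref{eq:lip_p} and \eqref{eq:bound_u},
\begin{align*}
\N{u(t)-\tilde u(t)}_\cH&\le C\N{r}_{L^2(0,t;\cV')}\\
&\le C\N{y-\tilde y}_t\big(\N{f_{in}}_{L^2(0,T;L^2(\Gamma_f))}+\N{\tilde u}_{L^2(0,T;\cV)}\big)\le C\N{y-\tilde y}_t.
\end{align*}
Finally, $\Tt_y-\Tt_{\tilde y}=J^{-1}(u-\tilde u)+(J^{-1}-\tilde J^{-1})\tilde u$. Lemma~\ref{lemm:S}, \eqref{eq:lip_p} and \eqref{eq:bound_u} now give \eqref{eq:lip_theta}.
\end{proof}

\subsection{Existence and uniqueness for the fully coupled system}

\begin{proof}[Proof of Theorem~\ref{theo}]
Since $K_\gamma$ is uniformly continuous, $\cT$ maps $L^2(0,T;L^2(\Omega_s))$ into $C([0,T])$. We may therefore define
\[
\Phi:C([0,T])\to C([0,T]),\qquad\Phi(y)=\cT\big((\Tt_y)_s\big).
\]
Let $(w_y(t),q_y(t))$ be the Stokes solution for $p_y(t)$. It is continuous in $t$ by Lemma~\ref{lemm:ode} and Proposition~\ref{prop:stokes}. Hence $(c_y,w_y,q_y,\Tt_y)$ is a weak solution whenever $\Phi(y)=y$. Conversely, let $(c,w,q,\Tt)$ be any weak solution and put $y=\cT(\Tt_s)$. The uniqueness statements in Lemma~\ref{lemm:ode} and Propositions~\ref{prop:stokes} and~\ref{prop:heat} give, in turn, $c=c_y$, $(w,q)=(w_y,q_y)$ and $\Tt=\Tt_y$. In particular, $\Phi(y)=y$. It remains to show that $\Phi$ has exactly one fixed point.

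Consider $\Phi(y)(t)-\Phi(\tilde y)(t)$. In \eqref{eq:T}, the contributions of $\tau\le0$ cancel, and those of $\tau>t$ vanish by (A7). By \eqref{eq:lip_theta}, there is a constant $\Lambda$, depending only on the data, such that
\[
\N{\Phi(y)-\Phi(\tilde y)}_t
\le\frac{\N{K_\gamma}_{L^\infty}}{|\Omega_s|^{1/2}}\int_0^t\N{\Tt_y(\tau)-\Tt_{\tilde y}(\tau)}_\cH\,d\tau
\le\Lambda\int_0^t\N{y-\tilde y}_\tau\,d\tau.
\]
Induction on $m$ yields
\begin{equation}\label{eq:picard}
\N{\Phi^m(y)-\Phi^m(\tilde y)}_t\le\frac{(\Lambda t)^m}{m!}\,\N{y-\tilde y}_T\qquad\text{for all }t\in[0,T].
\end{equation}
So some power of $\Phi$ is a contraction of $C([0,T])$. By Banach's theorem, $\Phi$ has exactly one fixed point.
\end{proof}

\section*{Conclusion and Outlook}

The theorem of \cite{HN} follows from linear theory on fixed spaces and one Picard iteration. The argument is also constructive. Start from any $y^0\in C([0,T])$ and solve the three linear subproblems repeatedly. By \eqref{eq:picard} and the Lipschitz estimates above, the iterates converge to $(c,w,q,\Tt)$ in $C([0,T];C^2([0,L])\times X\times Q\times\cH)$, with error $O((\Lambda T)^m/m!)$ after $m$ rounds. The proof depends on the a priori bounds for the geometry and on the time integral in the feedback. It does not cover the extensions proposed in \cite{HN}, namely an elastic vessel wall and a production rate that depends on the wall shear stress.

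\begin{thebibliography}{99}

\bibitem{BBF} D.~Boffi, F.~Brezzi and M.~Fortin. \emph{Mixed Finite Element Methods and Applications}. Springer, 2013.

\bibitem{Ci} P.~G.~Ciarlet. \emph{Mathematical Elasticity. Vol.~I: Three-Dimensional Elasticity}. North-Holland, 1988.

\bibitem{DL} R.~Dautray and J.-L.~Lions. \emph{Mathematical Analysis and Numerical Methods for Science and Technology. Vol.~5: Evolution Problems I}. Springer, 1992.

\bibitem{EH} M.~Eden and R.~M.~H\"ofer. Reactive flow around spherically evolving particles in critical and supercritical dilute regimes. arXiv:2608.28489, 2026.

\bibitem{GNP} M.~Gahn, M.~Neuss-Radu and I.~S.~Pop. Homogenization of a reaction-diffusion-advection problem in an evolving micro-domain and including nonlinear boundary conditions. \emph{J. Differential Equations} 289 (2021). arXiv:2011.12915.

\bibitem{GPPW} M.~Gahn, M.~A.~Peter, I.~S.~Pop and D.~Wiedemann. Rigorous derivation of an effective model for coupled Stokes advection, reaction and diffusion with freely evolving microstructure. arXiv:2404.01983, 2024.

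\bibitem{GP} M.~Gahn and I.~S.~Pop. Homogenization of a mineral dissolution and precipitation model involving free boundaries at the micro scale. \emph{J. Differential Equations} 343 (2023). arXiv:2205.03077.

\bibitem{GR} V.~Girault and P.-A.~Raviart. \emph{Finite Element Methods for Navier--Stokes Equations}. Springer, 1986.

\bibitem{HN} K.~Hacker and M.~Neuss-Radu. Derivation and analysis of a Stokes-transport system in evolving vessels modeling thermoregulation in human skin. arXiv:2602.08788, 2026.

\bibitem{IW} A.~Inoue and M.~Wakimoto. On existence of solutions of the Navier--Stokes equation in a time dependent domain. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977).

\bibitem{MR} A.~Mielke and T.~Roub\'i\v{c}ek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem{MC} B.~Muha and S.~\v{C}ani\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls. \emph{Arch. Ration. Mech. Anal.} 207 (2013). arXiv:1207.5125.

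\bibitem{WP} D.~Wiedemann and M.~A.~Peter. Homogenisation of local colloid evolution induced by reaction and diffusion. \emph{Nonlinear Anal.} 227 (2023). arXiv:2205.15845.

\end{thebibliography}
\end{document}
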